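\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage{mathrsfs}
\usepackage[all]{xy}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand\Om{\Omega}
\newcommand\del{\partial}
\newcommand\ve{\varepsilon}
\newcommand\vp{\varphi}
\newcommand\ot{\otimes}
\newcommand\cat{\mathbf}
\renewcommand{\Bar}{\mathscr B}
\newcommand\G{\mathsf G}
\newcommand\ow{\overline{\mathsf W}}
\newcommand\QQ{\mathbb Q}
\newcommand\hker{\backslash\negthinspace\backslash}
\newcommand\hquot{/\negthinspace/}
\newcommand\Prim{\operatorname{Prim}}
\newcommand\Sym{\operatorname{Sym}}
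\newcommand\Tor{\operatorname{Tor}}
\newcommand\cone{\operatorname{cone}}
\newcommand\coLie{\operatorname{Lie}^c}

\begin{document}

\title{Preservation and detection of homotopy normality by chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farjoun and Hess showed that the normalized chain functor preserves homotopy normality under connectivity and finiteness hypotheses. We remove these hypotheses, and we determine exactly which simplicial maps induce homotopy-conormal maps, after correcting the definition by an antipode. Our main result is a converse: a morphism of connected simplicial groups is rationally homotopy normal if and only if its rational chains extend, up to quasi-isomorphism, to an exact sequence of Hopf algebras.

The converse fails at every prime. It also fails if the comultiplication is forgotten, even for morphisms that are injective on rational homotopy groups.
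\end{abstract}

\maketitle

\section*{Introduction}

A morphism $f:G\to G'$ of simplicial groups is \emph{h-normal} if the map of classifying spaces $\ow G\to \ow G'$ is, up to homotopy, the inclusion of the fiber of a further map $\ow G'\to Y$ \cite{FS,prezma}. In \cite{FH}, Farjoun and Hess carried this notion over to chain algebras, together with a dual notion for chain coalgebras. Their Theorem B states that the normalized chain functor $C_*$ preserves h-normality for reduced simplicial groups, and that $C_*g$ is h-conormal whenever $g$ is a map of simplicial sets of finite type with $1$-reduced target.

The purpose of this paper is to find the full range in which chains preserve normality, and then to decide when they detect it.

\subsection*{The definition}
We call a sequence of augmented chain algebras $A\to B\to Q$ with trivial composite \emph{exact} if it identifies $Q$ with both $\Bbbk\ot^{\mathbb L}_AB$ and $B\ot^{\mathbb L}_A\Bbbk$. Up to weak equivalence, h-normal maps are the first maps of exact sequences, and h-conormal maps are those whose cobar construction is a second map. If everything takes place among Hopf algebras, we speak of \emph{Hopf h-normal} maps (Definition \ref{defn:normal}).

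The definition in \cite{FH} asks instead for an equivalence between two four-term sequences. We refer to it as \emph{FH-normality}. It needs a correction: taken literally, it makes Theorems A(2) and B(2) of \cite{FH} fail for $S^3\to S^3\vee S^3$ (Example \ref{ex:wedge}). An exact sequence supplies the required equivalence except for the commutativity of one square. For Hopf algebras that square commutes up to homotopy once the antipode is inserted (Proposition \ref{prop:compare}).

\subsection*{Chain complexes}
Our first result has no finiteness hypothesis and holds over any nonzero commutative ring (Propositions \ref{prop:literal}, \ref{prop:preserve} and \ref{prop:kernel}).

\begin{thmA}
\begin{enumerate}
\item If $f$ is an h-normal morphism of arbitrary simplicial groups, then $C_*f$ is Hopf h-normal. If $f$ is FH-normal, then so is $C_*f$.
\item If $g$ is any map of reduced simplicial sets, then $C_*g$ is h-conormal if and only if $\pi_1g$ is surjective.
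\item The homotopy kernel of every morphism of connected chain Hopf algebras is h-normal.
\end{enumerate}
\end{thmA}

Parts (1) and (2) extend Theorem B of \cite{FH}. Part (3) answers, for the corrected notion, the question about homotopy kernels raised in \cite[Remark 2.9]{FH}.

\subsection*{The converse}
An exact sequence that begins with $C_*f$ ends with a Hopf algebra which is not assumed to be cocommutative or to come from a space. Rationally, it nevertheless produces a space. This is our main result (Theorem \ref{thm:main}).

\begin{thmB}
A morphism $f$ of connected simplicial groups is rationally h-normal if and only if $C_*(f;\QQ)$ is Hopf h-normal.
\end{thmB}

To prove it, we use the formality of the little disks operad to turn Hopf algebras into Lie algebras, and we show that this operation takes the given exact sequence to a fiber sequence. Neither the rational coefficients nor the Hopf structure can be dispensed with (Propositions \ref{prop:prime} and \ref{prop:injective}).

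\begin{thmC}
\begin{enumerate}
\item For every prime $p$, there is a morphism $f$ of reduced simplicial groups such that $C_*f$ is Hopf h-normal over every ring, while $f$ is not h-normal after localization or completion at $p$.
\item There is a morphism $f$ of reduced simplicial groups, injective on rational homotopy groups, such that $C_*(f;\QQ)$ is an h-normal morphism of algebras, while $f$ is not rationally h-normal.
\end{enumerate}
\end{thmC}

Part (2) has no analogue for discrete groups, where a subgroup is normal as soon as its augmentation ideal generates the same left and right ideal.

Two appendices contain the tools needed for Theorem B. The first compares chains with Quillen's Lie model, and the second recalls Tamarkin's theorem on brace algebras.

\subsection*{Perspectives}
We leave two questions open.
\begin{description}
\item[Fundamental groups] Is there a version of Theorem B for simplicial groups whose classifying spaces are nilpotent but not simply connected?
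\item[Large primes] Does Theorem B hold $p$-locally in a range of degrees that grows with $p$? The examples for Theorem C(1) are spheres of dimension $4p-3$.
\end{description}

\subsection*{Related work}
Prezma \cite{prezma} proved that product-preserving homotopy functors of spaces preserve h-normality, and Beardsley and Fox \cite{BF} extended this to $\infty$-topoi. These results concern cartesian products, and they do not address detection. Tsutaya \cite{tsutaya} studies a hierarchy of higher homotopy normality conditions. Campos, Petersen, Robert-Nicoud and Wierstra \cite{CPRW} showed that the associative algebra of rational cochains detects the rational homotopy type of a simply connected space of finite type. Theorem C(2) shows that associative structure alone does not detect normality.

The proof of Theorem A uses classical tools, and part (3) is a derived form of the normality of Hopf kernels \cite{takeuchi}. The passage from a Hopf algebra to a Lie algebra through the Harrison complex of its cobar construction is due to Tamarkin \cite{tam-another,tam-quant}, and is a form of Etingof--Kazhdan dequantization \cite{EK}. What we add is its exactness and its application to normality.

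\subsection*{Notation and conventions}
\begin{itemize}
\item Chain complexes are defined over a nonzero commutative ring $\Bbbk$. Unless we say otherwise, they are non-negatively graded and degreewise projective. Algebras are augmented, with unit $\eta$, augmentation $\ve$ and augmentation ideal $\bar A$. An algebra is \emph{connected} if $A_0=\Bbbk$. Signs follow the Koszul rule.
\item We write $\Bar$ and $\Om$ for the bar and cobar constructions, $\ot_t$ for twisted tensor products, and $\G$ and $\ow$ for Kan's loop group and classifying space. For a reduced simplicial set $X$, the symbol $\Om C_*X$ denotes the extended cobar construction of \cite{HT}, which is the usual one if $X$ is $1$-reduced.
\item For a simplicial group $G$, the shuffle and Alexander--Whitney maps make $C_*G$ a bialgebra. It has an antipode, because $C_0G$ has one.
\item Two morphisms are \emph{weakly equivalent} if they are joined by a zigzag of objectwise weak equivalences in the category of arrows.
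\item Numbered references to \cite{FH} follow the arXiv version.
\end{itemize}

\section{Exact sequences and extended bundles}

In this section we define normality and compare the definition with that of \cite{FH}.

\subsection{Definitions}
For a morphism of algebras $A\to B$, the Borel quotient $B\hquot A=\Bar A\ot_tB$ computes $\Bbbk\ot_A^{\mathbb L}B$. Its mirror image $B\ot_t\Bar A$ computes $B\ot^{\mathbb L}_A\Bbbk$.

\begin{defn}
A sequence of algebras $A\xrightarrow fB\xrightarrow hQ$ is \emph{exact} if $hf=\eta\ve$ and both
\[
\rho=\ve\ot h:\Bar A\ot_tB\to Q\quad\text{and}\quad \rho'=h\ot\ve:B\ot_t\Bar A\to Q
\]
are quasi-isomorphisms.
\end{defn}

\begin{defn}\label{defn:normal}
A morphism of algebras is \emph{h-normal} if it is weakly equivalent to the first map of an exact sequence. A morphism $g$ of coalgebras is \emph{h-conormal} if $\Om g$ is weakly equivalent to the second map of an exact sequence.

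A morphism of Hopf algebras is \emph{Hopf h-normal} if it is weakly equivalent, through morphisms of Hopf algebras, to the first map of an exact sequence of Hopf algebras.
\end{defn}

Every morphism of simplicial groups factors as a weak equivalence followed by a fibration, and a fibration that is onto on $\pi_0$ is surjective. It follows that a morphism of simplicial groups is h-normal, in the sense of the introduction, exactly when it is weakly equivalent to the inclusion of a normal simplicial subgroup.

A morphism $f$ of connected simplicial groups is weakly equivalent to $\G j$ for a map $j$ of $1$-reduced simplicial sets. We call $f$ \emph{rationally h-normal} if $\G j_\QQ$ is h-normal, where $j_\QQ$ is the rationalization of $j$. Localization and completion at a prime are treated in the same way.

\subsection{Comparison with extended bundles}
An \emph{extended bundle} \cite[Definition 2.1]{FH} is a sequence $A\to M\xrightarrow dN\to C$ in which $A$ is a monoid, $C$ is a comonoid, the first arrow is a map of right $A$-modules, and the last is a map of left $C$-comodules. An \emph{equivalence} is a zigzag of structure-preserving, componentwise weak equivalences. A monoid map $f:A\to B$ and a comonoid map $g:C'\to C$ give extended bundles
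\begin{align*}
\tau(f)&=\big(B\to B\hquot A\xrightarrow{\delta}\Bar A\to\Bar B\big),\\
\theta(g)&=\big(\Om C'\to\Om C\xrightarrow{\del}C\hker C'\to C'\big),
\end{align*}
where $C\hker C'=C'\ot_t\Om C$. For simplicial sets one uses $\ow$, $\G$ and twisted cartesian products instead. We call $(f,g)$ an \emph{FH-normal pair}, $f$ \emph{FH-normal} and $g$ \emph{FH-conormal} if $\tau(f)$ and $\theta(g)$ are equivalent. An FH-normal morphism of simplicial groups is h-normal, as the last two terms of the bundles show.

For an algebra map $h:B\to Q$, the counit $\Om\Bar\to\mathrm{Id}$ gives an equivalence from $\theta(\Bar h)$ to
\[
\theta'(h)=\big(B\xrightarrow hQ\xrightarrow{\del}\Bar B\ot_tQ\to\Bar B\big),\qquad \del(q)=1\ot q.
\]

\begin{prop}\label{prop:compare}
Let $A\xrightarrow fB\xrightarrow hQ$ be exact, and put $\sigma(w)=\Bar f(w)\ot1$. In the diagram
\[
\xymatrix{B\ar[d]_=\ar[r]&B\hquot A\ar[d]_\rho\ar[r]^\delta&\Bar A\ar[d]^\sigma\ar[r]&\Bar B\ar[d]^=\\
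B\ar[r]^h&Q\ar[r]^(0.4)\del&\Bar B\ot_tQ\ar[r]&\Bar B}
\]
the outer squares commute, $\rho$ is a quasi-isomorphism of $B$-modules, and $\sigma$ is a quasi-isomorphism of $\Bar B$-comodules. If the sequence is one of Hopf algebras, and $\chi$ is the antipode of $Q$, then $\sigma\delta$ is chain homotopic to $\del\chi\rho$.
\end{prop}

\begin{proof}
The map $\sigma$ induces the composite
\[
\Tor^A(\Bbbk,\Bbbk)\cong\Tor^B(\Bbbk,B\ot_A^{\mathbb L}\Bbbk)\xrightarrow{\rho'_*}\Tor^B(\Bbbk,Q),
\]
so it is a quasi-isomorphism. The other claims about the diagram are immediate, except for the homotopy.

On the simplicial bar constructions, define $u_n:A^{\ot n}\ot B\to B^{\ot n+1}\ot Q$ by
\[
u_n(a_1\ot\dots\ot a_n\ot b)=fa_1\ot\dots\ot fa_n\ot b_{(1)}\ot\chi h(b_{(2)}).
\]
For $n\ge1$ and $0\le i\le n$ we have $d_iu_n=u_{n-1}d_i$; the case $i=n$ uses $hf=\eta\ve$. The antipode axiom gives $d_{n+1}u_n=\sigma\delta$, and $d_0u_0=\chi h$. The maps $u_n$ preserve degenerate elements, so the maps $(-1)^{n+1}u_n$ form the required homotopy.
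\end{proof}

The next result concerns the original definition. We read it for arbitrary augmented chain algebras and coaugmented chain coalgebras, where it still makes sense.

\begin{prop}\label{prop:literal}
Let $f:G\to G'$ be a morphism of simplicial groups and $g:X\to Y$ a map of reduced simplicial sets. If $(f,g)$ is an FH-normal pair, then so is $(C_*f,\Bar C_*\G g)$. If moreover $X$ and $Y$ are $1$-reduced, then so is $(C_*f,C_*g)$.
\end{prop}

\begin{proof}
We use the twisted Eilenberg--Zilber theorem \cite[\S4]{gugenheim}, \cite{franz}. To a twisting function from a reduced simplicial set $Z$ to a simplicial group $\Gamma$, it assigns naturally a twisting cochain $t:C_*Z\to C_*\Gamma$ and a quasi-isomorphism $\psi$ from $C_*Z\ot_tC_*\Gamma$ to the chains on the twisted cartesian product. The map $\psi$ respects the left $C_*Z$-coaction and the right $C_*\Gamma$-action, and it is the identity if $Z$ or $\Gamma$ is a point.

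Let $\beta:C_*Z\to\Bar C_*\Gamma$ correspond to $t$. If the twisted cartesian product is contractible, then $\beta\ot C_*\Gamma$ is a map between semifree resolutions of $\Bbbk$. Hence $\beta\ot M$ is a quasi-isomorphism of twisted tensor products for every left $C_*\Gamma$-module $M$. Thus $\psi$ and $\beta$ give equivalences
\begin{gather*}
C_*\tau(f)\xleftarrow\sim\big(C_*G'\to C_*\ow G\ot_tC_*G'\to C_*\ow G\to C_*\ow G'\big)\xrightarrow\sim\tau(C_*f),\\
C_*\theta(g)\xleftarrow\sim\big(C_*\G X\to C_*\G Y\to C_*X\ot_tC_*\G Y\to C_*X\big)\xrightarrow\sim\theta'(C_*\G g).
\end{gather*}
Since $C_*$ preserves equivalences of extended bundles, the first claim follows. In the $1$-reduced case, $t$ induces Adams' quasi-isomorphisms $\Om C_*X\to C_*\G X$ and $\Om C_*Y\to C_*\G Y$. These give an equivalence from $\theta(C_*g)$ to the middle bundle in the second line.
\end{proof}

\begin{ex}\label{ex:wedge}
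Consider the following property of an extended bundle of chain complexes:
\[
d_*(m\cdot a)=0\quad\text{for all }m\in H_*M\text{ and }a\in H_{>0}A.
\]
It is invariant under equivalence. Every $\tau(f)$ has it, because $\delta(m\cdot a)=\delta(m)\ve(a)$.

Let $S^3=\Delta^3/\del\Delta^3$, and let $g:S^3\to S^3\vee S^3$ include the first summand. Then $\Om C_*g$ is the inclusion of tensor algebras $T(a)\to T(a,b)$, with $|a|=|b|=2$ and zero differentials. The homology of $C_*S^3\ot_tT(a,b)$ is $T(a,b)/aT(a,b)$, and $\del_*$ is the projection. Since $\del_*(b\cdot a)\neq0$, the map $C_*g$ is not FH-conormal. By Proposition \ref{prop:literal}, neither is $g$.
\end{ex}

\begin{rmk}
The difficulty lies in \cite[Lemma 2.15]{FH}, where the map $\tilde\iota$ is not $\G X$-equivariant. In the notation used there, an equivariant comparison is $(x,v,w)\mapsto v^{-1}\cdot\G g(w)$. Its restriction to $\G Y$ is inversion, which accounts for the antipode in Proposition \ref{prop:compare}.
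\end{rmk}

\section{Preservation of normality}

We now complete the proof of Theorem A.

\subsection{The simplicial case}

\begin{prop}\label{prop:preserve}
If $f$ is an h-normal morphism of simplicial groups, then $C_*f$ is Hopf h-normal. For a map $g:X\to Y$ of reduced simplicial sets, $C_*g$ is h-conormal if and only if $\pi_1g$ is surjective.
\end{prop}

Both statements rest on the following classical observation.

\begin{lem}\label{lem:ses}
If $1\to N\to G\to\Gamma\to1$ is an exact sequence of simplicial groups, then $C_*N\to C_*G\to C_*\Gamma$ is an exact sequence of Hopf algebras.
\end{lem}

\begin{proof}
By the Eilenberg--Zilber theorem, $C_*G\hquot C_*N$ is quasi-isomorphic over $C_*\Gamma$ to the total complex of the bisimplicial module $(p,q)\mapsto\Bbbk[N_q^p\times G_q]$. For fixed $q$, this is the bar complex of the free $N_q$-set $G_q$, and so it resolves $\Bbbk[\Gamma_q]$. Therefore $\rho$ is a quasi-isomorphism. The argument for $\rho'$ is symmetric.
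\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:preserve}]
The first statement follows at once from the lemma. For the second, Hess and Tonks \cite{HT} provide a natural quasi-isomorphism of algebras $\Om C_*X\to C_*\G X$ for all reduced $X$. We may therefore replace $\Om C_*g$ by $C_*\G g$.

If $\pi_1g$ is surjective, then $\G g$ is weakly equivalent to a surjection of simplicial groups, and the lemma applies. Conversely, the second map of an exact sequence is onto on $H_0$, since $H_0(B\hquot A)$ is a quotient of $H_0B$. So if $C_*g$ is h-conormal, then $\Bbbk[\pi_1X]\to\Bbbk[\pi_1Y]$ is surjective, and hence so is $\pi_1g$.
\end{proof}

\subsection{Homotopy kernels of Hopf algebra morphisms}
Let $g:H'\to H$ be a morphism of connected Hopf algebras. Its homotopy kernel $K=H'\ot_t\Om H$ is an algebra (cf.\ \cite[Corollary 3.6]{HL}), and the projection $\iota_g:K\to H'$ is multiplicative. We recall the product in the proof below.

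\begin{prop}\label{prop:kernel}
The morphism $\iota_g$ is h-normal, and $\Bar g$ is h-conormal.
\end{prop}

\begin{proof}
Consider the cosimplicial algebra $n\mapsto H'\ot H^{\ot n}\ot H$. Its cofaces are the coaction $(1\ot g)\Delta$ on $H'$ and the coproducts of the other $n+1$ factors. Let $Z=H'\ot_t\Om H\ot_tH$ be its normalized total complex, formed with direct sums. The cup product of $x\ot a_1|\cdots|a_p\ot z$ and $y\ot b_1|\cdots|b_q\ot z'$ is
\[
\pm\, xy_{(0)}\ot a_1y_{(1)}|\cdots|a_py_{(p)}|z_{(1)}b_1|\cdots|z_{(q)}b_q\ot z_{(q+1)}z',
\]
where $y_{(0)}\ot\dots\ot y_{(p)}$ is the iterated coaction on $y$. The algebra $K$ is the subalgebra in which the last factor is $1$.

The coaction $c:H'\to Z$ is a morphism of algebras. It is a quasi-isomorphism, because the counit of the last factor supplies an extra codegeneracy. Projecting to $H'\ot H$ and applying a counit gives algebra maps $r:Z\to H'$ and $h:Z\to H$. They satisfy $rc=1$, $r|_K=\iota_g$, $hc=g$ and $h|_K=\eta\ve$. Thus $K\to Z$ is weakly equivalent to $\iota_g$, and $h$ is weakly equivalent to $g$, hence to $\Om\Bar g$. It remains to show that $K\to Z\to H$ is exact.

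Filter $Z$ by the degree of the last factor. This is a filtration by differential $K$-bimodules. As $H$ is connected, the product formula identifies its $m$th quotient with $K\ot H_m$ as a left module and with $H_m\ot K$ as a right module. The differential on this quotient is that of $K$. Therefore $\Bbbk\ot_KZ$ and $Z\ot_K\Bbbk$ compute the derived tensor products, and $h$ maps each of them isomorphically onto $H$.
\end{proof}

\section{Detection of normality}\label{sec:detect}

Throughout this section $\Bbbk=\QQ$.

\begin{thm}\label{thm:main}
A morphism $f$ of connected simplicial groups is rationally h-normal if and only if $C_*f$ is Hopf h-normal.
\end{thm}

The comparison of chains with Lie models passes through a completion. We therefore work with the \emph{convergent bialgebras} of Appendix \ref{app:quillen}, which include all ordinary chain bialgebras. Let $\cat H$ be the category of convergent bialgebras whose homology is connected and cocommutative. By the Milnor--Moore and Poincar\'e--Birkhoff--Witt theorems, the homology of an object of $\cat H$ is the enveloping algebra of its primitives. As a coalgebra it is the cofree connected cocommutative coalgebra $\Sym^c$ on them.

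\subsection{The Lie algebra of a Hopf algebra}

\begin{prop}\label{prop:phi}
There are a functor $\Phi$ from $\cat H$ to positively graded dg Lie algebras and a natural chain map $e:\Phi H\to\bar H$ with the following properties.
\begin{enumerate}
\item $\Phi\Bbbk=0$, and $e$ induces an isomorphism $H_*\Phi H\cong\Prim H_*H$. In particular, $\Phi$ preserves quasi-isomorphisms.
\item For every positively graded dg Lie algebra $L$, the inclusion $L\to UL$ lifts through $e$ to a natural quasi-isomorphism of dg Lie algebras $L\to\Phi UL$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $R=\bigoplus_{n\ge1}\bar H^{\ot n}$ be the cobar complex, with $\bar H^{\ot n}$ in cochain degree $n$ and with tensor products completed. We regard it as a cochain complex of chain complexes, keeping the internal differential of $H$ separate. It is a brace algebra (Appendix \ref{app:brace}). By Theorem \ref{thm:tamarkin},
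\[
\Phi^\bullet(H)=\coLie(R[1])
\]
is a cochain dg Lie algebra in chain complexes. It lies in cochain degrees $c\ge0$. Each $\Phi^c(H)$ is a direct sum of natural summands of tensor powers of $\bar H$, and $\Phi^0(H)=\coLie(\bar H)$.

Let $\Phi'H=\prod_{c\ge0}s^{-c}\Phi^c(H)$ be the product total complex. It is a $\mathbb Z$-graded dg Lie algebra, because each component of a bracket involves only finitely many components of the arguments. Let $e$ be the composite of the projections $\Phi'H\to\Phi^0(H)\to\bar H$.

To compute the homology of $\Phi'H$, filter it by $c$. By the K\"unneth theorem and Lemma \ref{lem:convergent}, the first page of the spectral sequence is $\Phi^\bullet(H_*H)$. Put $\mathfrak g=\Prim H_*H$. As a coalgebra $H_*H=\Sym^c\mathfrak g$, so the cohomology algebra of its cobar complex is the free graded commutative algebra $\Sym^{\geq1}(\mathfrak g[-1])$.

Now filter $\Phi^\bullet(H_*H)$ by word length in the cofree Lie coalgebra. This filtration is finite in each internal degree, since $H_*H$ is connected. By Theorem \ref{thm:tamarkin}(1), its first page is the Harrison complex of $\Sym^{\ge1}(\mathfrak g[-1])$, whose homology is the space of generators. The inclusion $\mathfrak g\to\Phi^\bullet(H_*H)$ is therefore a quasi-isomorphism.

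The spectral sequence of the filtration by $c$ thus has second page $\mathfrak g$, concentrated in $c=0$. That filtration is complete and exhaustive, so the spectral sequence converges \cite[Theorem 5.5.10]{weibel}. It follows that $e$ induces an isomorphism $H_*\Phi'H\cong\mathfrak g$. Define $\Phi H$ to be the subalgebra of $\Phi'H$ spanned by the $1$-cycles and the elements of degree at least $2$. This proves (1).

Primitive elements of $H$ are cocycles of cochain degree $1$ in $R$, and their Gerstenhaber bracket is their commutator. By Theorem \ref{thm:tamarkin}(2), they form a dg Lie subalgebra of $\Phi'H$. This gives the lift in (2). It is a quasi-isomorphism by (1), because $H_*UL=UH_*L$.
\end{proof}

\subsection{Exactness}
For a morphism $f:A\to B$ of convergent bialgebras, put
\[
T(f)=H_*(B\hquot A)=\Tor^A(\Bbbk,B).
\]
The coproducts of $A$ and $B$ and the K\"unneth isomorphism make $T(f)$ a coalgebra, naturally in $f$. Completed tensor products cause no difficulty here, since by Lemma \ref{lem:convergent} they are quasi-isomorphic as algebras to the ordinary ones.

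The subcomplex $(1\ot\bar B)\oplus(s\bar A\ot1)$ of $B\hquot A$ is the mapping cone of $\bar A\to\bar B$. For $f$ in $\cat H$, the map $e$ therefore induces a natural map
\[
\nu_f:H_*\cone(\Phi f)\to T(f).
\]
The coalgebra $T(f)$ and the map $\nu_f$ are invariants of the weak equivalence class of $f$.

\begin{prop}\label{prop:nu}
Suppose that $f$ is weakly equivalent in $\cat H$ to $UL\to UL'$, for a morphism $L\to L'$ of positively graded dg Lie algebras. Then $T(f)$ is connected and cocommutative. If it is cofree, then $\nu_f$ is an isomorphism onto $\Prim T(f)$.
\end{prop}

The main step is a lemma on coalgebras. It needs a nilpotence hypothesis, because the coalgebra may have cogenerators in degree $1$.

\begin{lem}\label{lem:cofree}
Let $C=(\Sym^cV,d)$ be a dg coalgebra with $V$ positively graded, and let $d_2:\Sym^2V\to V$ be the quadratic part of $d$. Assume that $d_2(y\cdot d_2(y'\cdot v))=0$ for all $y,y'\in V_1$ and $v\in V$. If $H_*C$ is cofree, then $H_*V\to\Prim H_*C$ is bijective.
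\end{lem}

\begin{proof}
By homotopy transfer for $L_\infty$-algebras, we may replace $V$ by $H_*V$ and assume that $d|_V=0$. The hypothesis on $d_2$ passes to homology. We must then show that $d=0$.

Write $H_*C=\Sym^cP$, and lift the projection $H_*C\to P$ to a chain map $C\to P$. This chain map extends to a quasi-isomorphism of coalgebras $q:C\to(\Sym^cP,0)$.

Suppose that $d$ vanishes on $C_{\le m}$, which is true for $m=1$. Then $I=d(C_{m+1})$ consists of primitives, so $I\subseteq V_m$. The map $q$ is injective in degrees less than $m$, and its kernel in degree $m$ is $I$. Given $z\in C_{m+1}$, choose a cycle $z'$ with $q(z')=q(z)$. The reduced coproduct of $z-z'$ is killed by $q\ot q$, and so lies in $I\ot V_1+V_1\ot I$. Consequently
\[
z-z'\in V_{m+1}+V_1\cdot I,\qquad\text{and}\qquad dz\in d_2(V_1\cdot I).
\]
Hence $I\subseteq d_2(V_1\cdot I)$. Applying this inclusion twice gives $I=0$, which completes the induction.
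\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nu}]
We may assume that $f$ is the map $UL\to UL'$. The Chevalley--Eilenberg complex $C=\Sym^c(sL)\ot_tUL'$ is a connected cocommutative dg coalgebra. The standard map $C\to UL'\hquot UL$ induces an isomorphism of coalgebras $H_*C\cong T(f)$, because $\Sym^c(sL)\ot_tUL$ is a semifree resolution of $\Bbbk$ with compatible coproduct \cite[\S22]{FHT}. This proves the first claim.

The symmetrization isomorphism $\Sym^cL'\cong UL'$ identifies the underlying graded coalgebra of $C$ with $\Sym^cV$, where $V=sL\oplus L'$ is the cone of $L\to L'$. By Proposition \ref{prop:phi}(2), the map $\nu_f$ becomes the natural map $H_*V\to H_*C$.

Symmetrization commutes with the differential of $L'$, so $d_2(L'\cdot L')=0$. The formula for the twisted differential gives $d_2(L'\cdot sL)\subseteq L'$. Since $V_1=L'_1$, the hypothesis of Lemma \ref{lem:cofree} holds, and the second claim follows.
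\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $f=\G j$, where $j$ is a map of $1$-reduced simplicial sets. Rationalization gives a weak equivalence from $C_*\G j$ to $C_*\G j_\QQ$ through Hopf algebras. If $f$ is rationally h-normal, then $C_*f$ is therefore Hopf h-normal, by Proposition \ref{prop:preserve}.

Conversely, let $A\xrightarrow iB\xrightarrow hQ$ be an exact sequence of Hopf algebras such that $i$ is weakly equivalent to $C_*f$. All terms of the zigzag have connected, cocommutative homology, so the zigzag lies in $\cat H$. By Proposition \ref{prop:quillen}, $i$ is weakly equivalent in $\cat H$ to $U\lambda(j)$, where $\lambda$ is Quillen's Lie model. By Proposition \ref{prop:phi}, $\Phi i$ is then weakly equivalent to $\lambda(j)$.

The pair $(\ve,h)$ is a morphism from the arrow $i$ to the arrow $\eta:\Bbbk\to Q$. It induces a map of coalgebras $\rho_*:T(i)\to T(\eta)=H_*Q$, which is bijective by exactness. By Proposition \ref{prop:nu}, the bialgebra $H_*Q$ is thus connected and cocommutative. Hence $Q$ belongs to $\cat H$, and $T(i)\cong H_*Q$ is cofree. Naturality of $\nu$ gives a commutative square
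\[
\xymatrix{H_*\cone(\Phi i)\ar[r]\ar[d]_{\nu_i}&H_*\Phi Q\ar[d]^{e_*}\\ T(i)\ar[r]^{\rho_*}_\cong&H_*Q.}
\]
Both vertical maps are isomorphisms onto the primitives, by Propositions \ref{prop:nu} and \ref{prop:phi}. So the upper map is an isomorphism.

It follows that $\Phi A\to\Phi B\to\Phi Q$, whose composite is zero, is a homotopy fiber sequence of positively graded dg Lie algebras. Its second map is onto on $H_1$, since $H_0\Phi A=0$. Quillen's equivalence \cite{quillen} takes it to a homotopy fiber sequence of simply connected rational spaces whose first map is weakly equivalent to $j_\QQ$. Thus $f$ is rationally h-normal.
\end{proof}

\begin{rmk}
The same proof applies to positively graded dg Lie algebras over any field of characteristic zero. It shows that $UL\to UL'$ is Hopf h-normal if and only if $L\to L'$ is weakly equivalent to the inclusion of an ideal. The ``if'' direction is the Poincar\'e--Birkhoff--Witt theorem.
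\end{rmk}

\section{Failure of detection}

We prove the two parts of Theorem C in turn.

\subsection{At a prime}

\begin{prop}\label{prop:prime}
Let $p$ be a prime, let $n=4p-3$, and let $f$ be the morphism from $\G S^n$ to the trivial group. Then $C_*f$ is Hopf h-normal over every ring, but $f$ is not h-normal after localization or completion at $p$.
\end{prop}

\begin{proof}
Take $S^n=\Delta^n/\del\Delta^n$. The generator of $\G S^n$ is a primitive cycle of even degree $n-1$. By the Bott--Samelson theorem, it defines a quasi-isomorphism of Hopf algebras $\Bbbk[x]\to C_*\G S^n$. With $y$ primitive and $dy=x$, the sequence of Hopf algebras
\[
\Bbbk[x]\to\Bbbk[x]\ot\Lambda(y)\to\Lambda(y)
\]
is exact, and its middle term is quasi-isomorphic to $\Bbbk$. So $C_*f$ is Hopf h-normal.

If $f$ were h-normal at $p$, then the localized or completed sphere would be a loop space $\Om Z$. We would have $H^*(Z;\mathbb F_p)=\mathbb F_p[z]$ with $|z|=2m$ and $m=2p-1$. Steenrod's classical argument excludes this. Since $z^p$ is the value of a Steenrod operation on $z$, some generator of the Steenrod algebra acts nontrivially on $z$. The degree of that generator is divisible by $2m$, so $m$ divides $p^k(p-1)$ for some $k$. This is impossible, as $m$ is prime to $p$ and larger than $p-1$.
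\end{proof}

\subsection{Without the comultiplication}
Let $\Bbbk=\QQ$. The example exploits the identity
\begin{equation}\label{eqn:cubic}
[D,[D,[D,a]]]=4[D^3,a]-3[D^2,Da+aD],
\end{equation}
which holds for elements of even degree in any graded associative algebra. It expresses a Lie monomial through commutators of elements that need not be Lie elements.

\begin{prop}\label{prop:injective}
There is a morphism $f$ of reduced simplicial groups, injective on rational homotopy groups, such that $C_*f$ is h-normal and $f$ is not rationally h-normal.
\end{prop}

\begin{proof}
\emph{The construction.} Let $\mathfrak w$ be the graded Lie algebra with basis $D,a_0,a_1,a_2,a_3$, where $|D|=10$ and $|a_i|=100+10i$. Its only nonzero brackets are $[D,a_i]=a_{i+1}$ for $i\le2$. Let $N=(U\mathfrak w)_{\ge20}$, and choose a homogeneous basis of $N$ containing the $a_i$. Let $E=\Lambda(u,u')$, with $u$ and $u'$ of cohomological degree $3$. Consider the Lie subalgebra
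\[
\mathfrak h=\mathfrak w\oplus(\bar E\ot N)\subset E\ot U\mathfrak w.
\]
It is positively graded and of finite type. Write $C^*(\mathfrak h)$ for its Chevalley--Eilenberg cochain algebra. Let $v_D,v_0,\dots,v_3$ be the generators dual to the basis of $\mathfrak w$, and let $y$ be the generator dual to $uu'\ot a_3$. The generators dual to $\bar E\ot N$ have degrees at least $15$ and congruent to $5$ or $8$ modulo $10$.

The inclusion $\mathfrak h\subset E\ot U\mathfrak w$ defines a twisting cochain $\vp_0$, which we write as a formal sum of elements of $U\mathfrak w$ with coefficients in $E\ot C^*(\mathfrak h)$. For a suitable sign of $y$, the generators $v_3$ and $y$ enter these coefficients only through
\[
w=v_3+uu'y.
\]
They occur in no differential, since $a_3$ and $uu'\ot a_3$ are central in $\mathfrak h$. Let $S\subset E\ot C^*(\mathfrak h)$ be the subalgebra generated by $w$ and by all generators other than $v_3$ and $y$. Then $S$ is a minimal Sullivan algebra containing the coefficients of $\vp_0$, and
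\[
dw=\pm v_Dv_2+uu'\,dy.
\]
The ideal $J=(u,u',v_D,v_0,v_1,v_2,w)$ is closed under $d$, and
\[
S/J=C^*(L),\qquad\text{where }L=(\bar E\ot N)/\langle uu'\ot a_3\rangle.
\]

Let $\mathscr L$ be Quillen's functor from cocommutative dg coalgebras to dg Lie algebras. Choose a map $j$ of $1$-reduced simplicial sets whose Lie model is weakly equivalent to $\mathscr L((S/J)^\vee)\to\mathscr L(S^\vee)$, and put $f=\G j$. On rational homotopy groups, $f$ induces an inclusion $L\subset L'$, where $L'$ is the homotopy Lie algebra of $S$. The quotient $L'/L$ is dual to the seven generators of $J$. Since $U\mathscr L=\Om$, Proposition \ref{prop:quillen} shows that $C_*f$ is weakly equivalent, as a morphism of algebras, to
\[
A=\Om((S/J)^\vee)\to B=\Om(S^\vee).
\]

\emph{The chains are h-normal.} Let $Q=U\mathfrak w\ot\Bbbk[b,b']$, with $|b|=|b'|=2$ and zero differential. Since $b$ and $b'$ are central,
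\[
\vp=\vp_0+u\ot b+u'\ot b'
\]
is again a twisting cochain. It defines an algebra map $h:B\to Q$, which is trivial on $A$ because the coefficients of $\vp$ lie in $J$. On $L'\subset UL'=H_*B$, the map $h_*$ is given by the linear parts of these coefficients. It therefore maps $L'/L$ isomorphically onto $\mathfrak w\oplus\langle b,b'\rangle$.

By the Poincar\'e--Birkhoff--Witt theorem, $UL'$ is free over $H_*A=UL$ on either side, and $h_*$ identifies both $\Bbbk\ot_{UL}UL'$ and $UL'\ot_{UL}\Bbbk$ with $Q$. The Eilenberg--Moore spectral sequences collapse, and $A\to B\to Q$ is exact.

\emph{The morphism is not rationally h-normal.} Suppose that it is. The base of the resulting fiber sequence has a minimal model $\Lambda Z$, with a morphism $\psi:\Lambda Z\to S$ whose linear part is dual to $L'\to L'/L$. So $Z$ has a basis in degrees $3,3,11,101,111,121,131$. For degree reasons, $dz_{131}$ is a multiple of $z_{11}z_{121}$, and $\psi(z_{11})$ is a multiple of $v_D$. Moreover $w$ is the only generator of $S$ of degree $131$, so we may assume that $\psi(z_{131})$ equals $w$ modulo decomposables.

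Now pass to the quotient
\[
S/(v_D,v_0,v_1,v_2)=E\ot C^*(L)\ot\Lambda(w),\qquad dw=uu'\kappa.
\]
Here $\kappa\in C^*(L)$ is the cocycle of the central extension $\bar E\ot N\to L$. The image of $\psi(z_{131})$ is a cocycle of the form $w+r$, with $r\in E\ot C^*(L)$. Hence $uu'\kappa$ is exact in $E\ot C^*(L)$, and so $\kappa$ is exact in $C^*(L)$. This means that the central extension splits. But \eqref{eqn:cubic} gives
\[
uu'\ot a_3=4[u\ot D^3,\,u'\ot a_0]-3[u\ot D^2,\,u'\ot(Da_0+a_0D)].
\]
The kernel of the extension thus lies in the commutator subalgebra of $\bar E\ot N$, a contradiction.
\end{proof}

\appendix

\section{Convergent bialgebras and Quillen's model}\label{app:quillen}

In both appendices $\Bbbk=\QQ$.

\begin{defn}
A chain complex with a filtration $V=F^0V\supseteq F^1V\supseteq\cdots$ is \emph{convergent} if, for each $q$, we have $H_q(F^rV)=0$ for all large $r$. A \emph{convergent bialgebra} is a bialgebra in the category of complete convergent complexes and filtered maps, with the completed tensor product. An ordinary bialgebra is regarded as convergent by setting $F^1=0$.
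\end{defn}

The next lemma shows that this definition makes sense, and that the homology of a convergent bialgebra is an ordinary graded bialgebra.

\begin{lem}\label{lem:convergent}
Tensor products and completions of convergent complexes are convergent. The map from a convergent complex to its completion is a quasi-isomorphism.
\end{lem}

\begin{proof}
The complex $F^r(V\ot W)$ has a finite filtration with quotients $F^rV\ot W$ and $\operatorname{gr}^aV\ot F^{r-a}W$, for $0\le a<r$. For fixed $q$ and large $r$, each of these has a factor with no homology in degrees at most $q$. So $V\ot W$ is convergent. The groups $H_q(V/F^rV)$ stabilize to $H_qV$, and the Milnor sequence shows that completion is a quasi-isomorphism. The same applies to each $F^rV$.
\end{proof}

For a $1$-reduced simplicial set $X$, let $I$ be the augmentation ideal of the simplicial group algebra $\Bbbk[\G X]$, and let $\widehat{\Bbbk[\G X]}$ be the degreewise $I$-adic completion. Write $\mathsf N$ for normalization. Quillen's model is the dg Lie algebra
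\[
\lambda(X)=\mathsf N\Prim\widehat{\Bbbk[\G X]}.
\]
By \cite{quillen}, $\lambda$ induces an equivalence from the rational homotopy theory of simply connected spaces to the homotopy theory of positively graded dg Lie algebras. This equivalence comes from a chain of equivalences of model categories, so it respects homotopy fiber sequences. The following proposition records Quillen's comparison with the coproducts included.

\begin{prop}\label{prop:quillen}
There are natural quasi-isomorphisms of convergent bialgebras
\[
C_*\G X\longrightarrow\mathsf N\widehat{\Bbbk[\G X]}\longleftarrow U\lambda(X).
\]
\end{prop}

\begin{proof}
The group $\G X$ is degreewise free, so $I$ is degreewise a free $\Bbbk[\G X]$-module. Hence $I^r=I\ot_{\Bbbk[\G X]}I^{r-1}$, and this tensor product is computed by the bar construction. Since $I_0=0$, induction shows that $\mathsf NI^r$ has no homology in degrees less than $r$.

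The filtration of $C_*\G X$ by the subcomplexes $\mathsf NI^r$ is therefore convergent. It is compatible with the product and the coproduct, and its completion is $\mathsf N\widehat{\Bbbk[\G X]}$. Lemma \ref{lem:convergent} gives the first quasi-isomorphism.

The complex $\lambda(X)$ is a Lie subalgebra of this completion, and its elements are primitive for the Alexander--Whitney coproduct. This defines the second map. In each simplicial degree, the Eulerian idempotent
\[
\sum_{r\ge1}\frac{(-1)^{r-1}}r(1-\eta\ve)^{*r},
\]
formed with the convolution product, projects the complete cocommutative Hopf algebra $\widehat{\Bbbk[\G X]}$ onto its primitives. The tail of the series starting at $r$ takes values in $F^r$, and so acts trivially on homology in degrees less than $r$. The idempotent thus induces the Eulerian idempotent of $H_*\G X$. Consequently $H_*\lambda(X)$ maps isomorphically onto $\Prim H_*\G X$. The Milnor--Moore theorem now shows that $H_*U\lambda(X)=UH_*\lambda(X)\to H_*\G X$ is bijective.
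\end{proof}

\section{Brace algebras}\label{app:brace}

A \emph{brace algebra}, or homotopy G-algebra \cite{GV}, is a cochain complex with an associative cup product and operations $x\{y_1,\dots,y_k\}$ of degree $-k$, satisfying the identities that hold for Hochschild cochains. The normalized cochain complex of any operad with multiplication is an example.

For a bialgebra $H$, the tensor powers $H^{\ot n}$ form an operad with multiplication $1\ot1$ (see \cite{menichi}). Its compositions are
\[
(x_1\ot\dots\ot x_n)\circ_iy=\pm\,x_1\ot\dots\ot\Delta^{(m-1)}(x_i)\cdot y\ot\dots\ot x_n,\qquad y\in H^{\ot m}.
\]
The positive part of its normalized complex is the cobar complex $\bigoplus_{n\ge1}\bar H^{\ot n}$, which is therefore a brace algebra. The cup product is concatenation, and $x\{y\}=xy$ for $x,y\in\bar H$. These formulas apply equally to convergent bialgebras.

Write $\coLie$ for the cofree conilpotent Lie coalgebra.

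\begin{thm}[Tamarkin]\label{thm:tamarkin}
For every brace algebra $R$, the graded space $\coLie(R[1])$ carries a dg Lie algebra structure, given by universal formulas in the cup product, the braces and the differential, with the following properties.
\begin{enumerate}
\item The differential is the Harrison differential of a $C_\infty$-structure on $R$ whose binary operation induces the cup product on cohomology.
\item The subspace $R[1]$ is a dg Lie subalgebra, with the Gerstenhaber bracket.
\end{enumerate}
\end{thm}

We recall how this follows from the published results. By \cite{MS} and \cite{tam-formality}, there is a quasi-isomorphism over $\QQ$ from the operad of homotopy Gerstenhaber algebras to the operad of brace algebras, inducing the identity of the Gerstenhaber operad; see \cite[\S2]{DTT}. It equips the cofree Gerstenhaber coalgebra $\Sym^{\ge1}(\coLie(R[1])[1])$ with a codifferential. Equivalently for our purposes, $\coLie(R[1])$ becomes an $L_\infty$-algebra whose unary operation is as in (1).

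The component of the codifferential on $n$ words of total length $m$ is an $m$-ary operation of degree $3-m-n$. No $m$-ary brace operation has degree less than $1-m$, so the components with $n\ge3$ vanish. The $L_\infty$-algebra is therefore a dg Lie algebra. Property (2) is \cite[Theorem 2]{DTT}. Since all the formulas are operadic, they apply to brace algebras in chain complexes and in convergent complexes, as required in Section \ref{sec:detect}.

\begin{thebibliography}{99}

\bibitem{BF} J. Beardsley and L. Fox, \emph{Higher groups and higher normality}, arXiv:2407.21210.

\bibitem{CPRW} R. Campos, D. Petersen, D. Robert-Nicoud, and F. Wierstra, \emph{Lie, associative and commutative quasi-isomorphism}, Acta Math. \textbf{233} (2024); arXiv:1904.03585.

\bibitem{DTT} V. Dolgushev, D. Tamarkin, and B. Tsygan, \emph{The homotopy Gerstenhaber algebra of Hochschild cochains of a regular algebra is formal}, J. Noncommut. Geom. \textbf{1} (2007), 1--25; arXiv:math/0605141.

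\bibitem{EK} P. Etingof and D. Kazhdan, \emph{Quantization of Lie bialgebras, II}, Selecta Math. (N.S.) \textbf{4} (1998), 213--231.

\bibitem{FH} E. D. Farjoun and K. Hess, \emph{Normal and conormal maps in homotopy theory}, Homology Homotopy Appl. \textbf{14} (2012), 79--112; arXiv:1011.5597.

\bibitem{FS} E. D. Farjoun and Y. Segev, \emph{Crossed modules as homotopy normal maps}, Topology Appl. \textbf{157} (2010), 359--368.

\bibitem{FHT} Y. F\'elix, S. Halperin, and J.-C. Thomas, \emph{Rational homotopy theory}, Graduate Texts in Mathematics, vol. 205, Springer, 2001.

\bibitem{franz} M. Franz, \emph{Szczarba's twisting cochain and the Eilenberg--Zilber maps}, arXiv:2006.02819.

\bibitem{GV} M. Gerstenhaber and A. A. Voronov, \emph{Homotopy G-algebras and moduli space operad}, Internat. Math. Res. Notices (1995), 141--153.

\bibitem{gugenheim} V. K. A. M. Gugenheim, \emph{On the chain-complex of a fibration}, Illinois J. Math. \textbf{16} (1972), 398--414.

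\bibitem{HL} K. Hess and R. Levi, \emph{An algebraic model for the loop space homology of a homotopy fiber}, Algebr. Geom. Topol. \textbf{7} (2007), 1699--1765.

\bibitem{HT} K. Hess and A. Tonks, \emph{The loop group and the cobar construction}, Proc. Amer. Math. Soc. \textbf{138} (2010), 1861--1876.

\bibitem{MS} J. E. McClure and J. H. Smith, \emph{A solution of Deligne's Hochschild cohomology conjecture}, Contemp. Math. \textbf{293} (2002), 153--193.

\bibitem{menichi} L. Menichi, \emph{Batalin--Vilkovisky algebras and cyclic cohomology of Hopf algebras}, K-Theory \textbf{32} (2004), 231--251.

\bibitem{prezma} M. Prezma, \emph{Homotopy normal maps}, Algebr. Geom. Topol. \textbf{12} (2012), 1211--1238.

\bibitem{quillen} D. Quillen, \emph{Rational homotopy theory}, Ann. of Math. (2) \textbf{90} (1969), 205--295.

\bibitem{takeuchi} M. Takeuchi, \emph{Quotient spaces for Hopf algebras}, Comm. Algebra \textbf{22} (1994), 2503--2523.

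\bibitem{tam-another} D. Tamarkin, \emph{Another proof of M. Kontsevich formality theorem}, arXiv:math/9803025.

\bibitem{tam-formality} D. Tamarkin, \emph{Formality of chain operad of little discs}, Lett. Math. Phys. \textbf{66} (2003), 65--72.

\bibitem{tam-quant} D. Tamarkin, \emph{Quantization of Lie bialgebras via the formality of the operad of little disks}, Geom. Funct. Anal. \textbf{17} (2007), 537--604.

\bibitem{tsutaya} M. Tsutaya, \emph{Higher homotopy normalities in topological groups}, arXiv:2111.15096.

\bibitem{weibel} C. A. Weibel, \emph{An introduction to homological algebra}, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
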